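\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,hyperref}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\trd}{tr.deg}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\begin{document}
\title[Finitely generated fields with a symmetric group action]{The structure of finitely
generated fields with a smooth action of the infinite symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If an algebraic group $H$ acts on a variety $X$, then the symmetric group of an infinite set
$\Psi$ acts on the function field of $H\backslash X^{\Psi}$.

We show that every field with a smooth action of this group and finitely many orbits of
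generators is assembled from quotients of a similar kind. It has a unique finite filtration whose
$r$-th step becomes, after an extension of scalars, the function field of
$\cH\backslash\prod_SX_S$. Here $S$ runs over the $r$-element subsets of $\Psi$, the $X_S$ are
varieties, and $\cH$ is built from algebraic groups attached to subsets with fewer than $r$
elements. The characteristic is arbitrary.

We also prove that all invariant subfields of such a field have finitely many orbits of
generators, and that all equivariant varieties over the generic point of $X^{\Psi}$ are isotrivial.
\end{abstract}

\maketitle

\section{Introduction}

L\"uroth's theorem says that the non-trivial subextensions of $k(x)|k$ look like $k(x)|k$ itself.

Rovinsky \cite{Lueroth} asked what takes its place when there are infinitely many variables,
permuted by the symmetric group $G=\Sy_{\Psi}$ of an infinite set $\Psi$. Let $F$ be the function
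field of a geometrically integral $k$-variety $X$, and $F_{\Psi}$ that of $X^{\Psi}$. For curves
in characteristic $0$, he described the invariant subfields of $F_{\Psi}$ as fixed fields of
(pro-)algebraic groups acting diagonally on powers of curves. He also began the study of the
equivariant varieties over $F_{\Psi}$.

Both questions belong to a larger one. Call a field with a $G$-action an {\sl $\Sy$-field} if
the action is {\sl smooth}: each element is fixed by the pointwise stabilizer of a finite subset of
$\Psi$. Call an extension of $\Sy$-fields {\sl finitely generated} if it is generated by finitely
many orbits. The finitely generated extensions of $k$ include the function fields of all
irreducible invariant subvarieties in the spaces of infinite arrays $(x_{u_1\dots u_n})$, for
every $n$. {\it What are all these fields?}

Two examples show what happens beyond powers of a variety.
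\begin{itemize}
\item Take variables $x_{uv}=-x_{vu}$. The sums $x_{uv}+x_{vw}+x_{wu}$ generate the fixed field
of the infinite-dimensional group of substitutions $x_{uv}\mapsto x_{uv}+a_u-a_v$.
\item In characteristic $\neq2$, take variables $x_u$ and put $y_{uv}=y_{vu}=\sqrt{x_u+x_v}$. The
products $y_{uv}y_{vw}y_{wu}$ generate over $k(x_u\mid u\in\Psi)$ the fixed field of the sign
changes $y_{uv}\mapsto\varepsilon_u\varepsilon_vy_{uv}$.
\end{itemize}

We show that this pattern is general. An extension $N|C$ of $\Sy$-fields is a {\sl product
extension of level} $r\ge0$ if it is generated by subsets $x_S\subset N$, $S\in\binom{\Psi}{r}$,
such that $g(x_S)=x_{gS}$ for $g\in G$, the elements of $x_S$ are fixed by the pointwise
stabilizer of $S$, and the fields $C(x_S)$ are linearly disjoint over $C$. When the $x_S$ are
finite, $N$ is the function field of a product $\prod_SX_S$ of $C$-varieties.

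A {\sl gauge group} is then a $G$-invariant pro-algebraic subgroup $\cH$ of $\prod_S\Bir(X_S)$
whose elements are determined by their components at those $S$ that meet a fixed finite set
(see \S\ref{gauge}). We call $L|K$ a {\sl gauge extension of level} $r$ if, for some finitely
generated regular extension $C|K$ of $\Sy$-fields, the fraction field of $C\otimes_KL$ is
equivariantly $C$-isomorphic to such a fixed field $N^{\cH}$.

The following results hold in any characteristic.
\begin{itemize}
\item (Theorem~\ref{structure}, the main result) {\it Every finitely generated extension $L|K$ of
$\Sy$-fields has a unique filtration
\[K=L^{(-1)}\subseteq L^{(0)}\subseteq L^{(1)}\subseteq\cdots,\qquad L^{(d)}=L\ \text{ for }d\gg0,\]
in which $L^{(r)}|L^{(r-1)}$ is a gauge extension of level $r$ for each $r\ge0$.} With a natural
normalization, the varieties $X_S$ and the group $\cH$ are unique up to extension of scalars
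(Theorem~\ref{pure}).
\item (Proposition~\ref{local}) A gauge group of level $r$ is a successive extension of products of
algebraic groups, indexed by subsets with fewer than $r$ elements.
\item (Theorem~\ref{fin-gen}) Every invariant subextension of a finitely generated extension is
finitely generated. The ring $k[x_{uv}]$, in contrast, does not satisfy the ascending chain
condition on invariant ideals (see \cite{HS}).
\item (Corollary~\ref{isotrivial-F}) Every $\Sy$-field that is the function field of a variety over
$F_{\Psi}$ is generated by $F_{\Psi}$ and its own $G$-fixed elements. This settles the
isotriviality problem of \cite[\S5]{Lueroth}, treated there for curves, for varieties of general
type, and for actions on varieties already defined over $k$.
\item (Theorem~\ref{level-one}) Let $k=L^G$ be algebraically closed and $L|k$ finitely generated.
If $L$ is of finite type over the subfield of elements not involving a given point of $\Psi$, then
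$L\cong(F_{\Psi})^H$ for some $F$ and some algebraic group $H$. No embedding of $L$ into the
function field of a power is assumed.
\item (Corollary~\ref{matrices}) On every proper irreducible invariant subvariety of the space of
symmetric arrays $(x_{uv})$, the entry $x_{uv}$ is an algebraic function of two points $p_u,p_v$ of
a variety, just as for Gram matrices of bounded rank. The invariant subvarieties of the space of
sequences $(x_u)$ were classified in \cite{NS}.
\end{itemize}
The extension of scalars cannot be dropped from Theorem~\ref{pure} (Remark~\ref{twist}), and we do
not enumerate the twisted forms of a given quotient.

The proofs use no differentials. They rest on (a) linear disjointness relations that appear when
infinitely many new points are added to $\Psi$, and (b) Weil's construction of a group from a
birational group law \cite{Weil}, extended to group schemes by Artin \cite{Artin}. The version of
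(b) that we need is proved in Appendix~\ref{birational}.

Several of the ideas have predecessors. Adding points is the device of the Aldous--Hoover theorem
\cite{Aldous}, and Lemma~\ref{independence} is the finite satisfiability argument of stability
theory. Our filtration is a non-linear version of the level filtration of semilinear
representations (see \cite{Partial,NS2}). Section~\ref{finiteness} and Proposition~\ref{local} are
modelled on the noetherianity and shift theorems for FI-modules \cite{CEFN,Nagpal}; for chain
conditions on invariant profinite groups, see \cite{EH}. Algebraic groups were extracted from
certain indiscernible arrays of small rank in \cite[\S6]{HZ} and \cite{Levi}.

\subsection{Notation}\label{notation}
Extensions and subfields of $\Sy$-fields are understood to be $\Sy$-fields, unless they are
introduced by a formula. An extension that is finitely generated in the ordinary sense is said to
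be {\sl of finite type}. A {\sl variety} is an integral separated scheme of finite type over a field.
{\sl Algebraic groups} are group schemes of finite type, possibly non-reduced.

The pointwise stabilizers of two finite subsets of $\Psi$ generate that of their intersection. So
each $f\in L$ has a smallest finite {\sl support}, and each injection $\rho$ of the support into
$\Psi$ defines a {\sl translate} $\rho(f)$. Taking direct limits, we extend $L$ to a functor
$\Omega\mapsto L_{\Omega}$ from sets and injections to fields, with $L_{\Psi}=L$. For
$A\subseteq\Omega$, the subfield $L_A\subseteq L_{\Omega}$ consists of the elements with support
in $A$. In subscripts, juxtaposition of sets means union. A product of subfields is their compositum.

An assertion involving finitely many elements at a time can be transported from one infinite set to
another. For instance, if $L$ is generated by $K$ and some orbits and $\Omega$ is infinite, then
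$L_{\Omega}$ is generated by $K_{\Omega}$ and the translates of the generators that lie in it.

We write $P\perp_DQ$ if the fields $P$ and $Q$ contain $D$ and are linearly disjoint over it. Three
standard facts are used throughout.
\begin{enumerate}
\item[(D1)] For $D\subseteq D'\subseteq Q$, one has $P\perp_DQ$ if and only if $P\perp_DD'$ and
$PD'\perp_{D'}Q$.
\item[(D2)] If $P\perp_DQ$ and $D\subseteq P'\subseteq P$, then $P\cap P'Q=P'$. In particular,
$P'Q=PQ$ forces $P'=P$.
\item[(D3)] If a group $\Delta$ acts on a field $E$ and preserves a subfield $P$, then
$P\perp_{P^{\Delta}}E^{\Delta}$.
\end{enumerate}

\section{The level filtration of an extension of \texorpdfstring{$\Sy$}{S}-fields}

\begin{lemma}\label{independence}
Let $L|K$ be an extension of $\Sy$-fields, and let $A$ and $A_i$ $(i\in I)$ be subsets of a set
$\Omega$, all containing the same infinite set $J$. Then $L_A$ and $K_{\Omega}\prod_iL_{A_i}$ are
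linearly disjoint over $K_A\prod_iL_{A\cap A_i}$.
\end{lemma}
\begin{proof}
Take a non-trivial relation $\sum c_ja_j=0$ with $a_j\in L_A$ and
$c_j\in K_{\Omega}\prod_iL_{A_i}$. Express the $c_j$ through finitely many elements of $K_{\Omega}$
and of the $L_{A_i}$. Let $\Omega_0$ be a finite set containing the supports of these elements and of
the $a_j$. Choose an injection $\rho\colon\Omega_0\to A$ that fixes $\Omega_0\cap A$ pointwise and
sends the other points into $J$. Then $\rho(\Omega_0\cap A_i)\subseteq A\cap A_i$. Hence
$\sum\rho(c_j)a_j=0$ is a non-trivial relation over $K_A\prod_iL_{A\cap A_i}$.
\end{proof}

From now on, $J$ is a countably infinite set disjoint from $\Psi$. Put $\Sigma L:=L_{J\Psi}$. With
the action of $G$ it is an $\Sy$-field. The group $\Sy_J$ also acts on it, with fixed field $L$.

\begin{lemma}\label{regular}
The extensions $\Sigma L|L$ and $L|L^G$ are regular.
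\end{lemma}
\begin{proof}
A finitely generated $L$-subalgebra of $\Sigma L$ has a finite presentation. Moving the finitely many
points of $J$ that occur in it to new points of $\Psi$ gives an $L$-point of this algebra. Since we
may first invert any non-zero element, the $L$-points are dense. So the algebra is geometrically
integral, and $\Sigma L|L$ is regular. By (D3), $L_J\perp_{L^G}L$. Thus $L_J|L^G$ is regular, and so
is $L|L^G$.
\end{proof}

For an extension $L|K$ and $r\ge-1$, set
\[L^{[r]}:=\Sigma K\prod_{T\subset\Psi,\ |T|\le r}L_{JT},\qquad L^{(r)}:=L\cap L^{[r]}.\]
These fields depend on the base $K$. One has $L^{(-1)}=K$, and $L^{(0)}=L^G$ if $G$ acts trivially
on $K$. We say that $L|K$ has {\sl level} $\le r$ if $L^{(r)}=L$. This is the case if $L$ is generated
over $K$ by elements with supports of size $\le r$. We call $L|K$ {\sl pure of level} $r$ if
$L^{(r)}=L$ and $L^{(r-1)}=K$. The trivial extension is pure of every level.

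For finite $S\subset\Psi$, put $D_S:=K_{JS}\prod_{s\in S}L_{JS\sm\{s\}}$. For $|S|=r$,
Lemma~\ref{independence} gives
\begin{equation}\label{free}
L_{JS}\ \perp_{D_S}\ L^{[r-1]}\prod_{|S'|=r,\ S'\ne S}L_{JS'}.
\end{equation}

\begin{lemma}\label{disjoint}
Let $K\subseteq M\subseteq L$ be $\Sy$-fields. With $K$ as the base,
\[{\rm(a)}\ \ L\perp_{L^{(r)}}L^{[r]};\qquad{\rm(b)}\ \ \Sigma M\perp_{M^{[r]}}L^{[r]};\qquad
{\rm(c)}\ \ M\perp_{M^{(r)}}L^{(r)}.\]
\end{lemma}
\begin{proof}
Part (a) is (D3) for $\Sy_J$. For (b), take sets $T_1,\dots,T_m$ of size $\le r$, and put
$P_j:=M^{[r]}L_{JT_1}\cdots L_{JT_j}$. By Lemma~\ref{independence} for $L|M$, the fields $L_{JT_j}$
and $\Sigma M\cdot P_{j-1}$ are linearly disjoint over a subfield of $P_{j-1}$. Hence
$P_j\perp_{P_{j-1}}\Sigma M\cdot P_{j-1}$, and (D1) gives $\Sigma M\perp_{P_0}P_m$. Finally, (a) for
$M$, together with (b) and (D1), gives $M\perp_{M^{(r)}}L^{[r]}$. This implies (c).
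\end{proof}

\begin{lemma}\label{criteria}
Let $S\subset\Psi$, $|S|=r+1$. The following are equivalent:
{\rm(i)} $L|K$ has level $\le r$; {\rm(ii)} $\Sigma L=L^{[r]}$; {\rm(iii)} $L_{JS}=D_S$;
{\rm(iv)} $L=K\prod_{s\in S}L_{\Psi\sm\{s\}}$.
\end{lemma}
\begin{proof}
Any element of $\Sigma L$ is the image of an element of $L$ under a permutation of $J\cup\Psi$ that
maps $J$ into itself. Such a permutation maps $L^{[r]}$ into itself. So (i) and (ii) are equivalent.
By \eqref{free}, (ii) implies (iii). Conditions (iii) and (iv) are transports of each other.

Assume (iii). For a finite $T\supseteq S$, use $J\cup(T\sm S)$ in place of $J$ to get
$L_{JT}=K_{JT}\prod_{s\in S}L_{JT\sm\{s\}}$. Induction on $|T|$ gives (ii).
\end{proof}

For example, an extension of finite type has level $\le0$: apply (iv) to a point outside the supports
of the generators.

\begin{proposition}\label{filtration}
Let $K\subseteq M\subseteq L$ be $\Sy$-fields.
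\begin{enumerate}
\item[(a)] $L|K$ has level $\le r$ if and only if both $L|M$ and $M|K$ do.
\item[(b)] $L^{(r)}$ is the largest subextension of $L|K$ of level $\le r$.
\item[(c)] Let $B|K$ be an extension lying in a common $\Sy$-field with $L$. If $L|K$ has level
$\le r$, then so has $BL|B$. The converse holds if $B\perp_KL$.
\item[(d)] Suppose $L|K$ has level $\le d$. Then $(L^{(r)})_r$ is the only chain
$K=M_{-1}\subseteq M_0\subseteq\dots\subseteq M_d=L$ in which each $M_r|M_{r-1}$ is pure of level $r$.
\end{enumerate}
\end{proposition}
\begin{proof}
Lemma~\ref{disjoint}(c) gives $M^{(r)}=M\cap L^{(r)}$. This proves (b). Together with
Lemma~\ref{criteria}(ii), it proves (a). Part (c) follows from Lemma~\ref{criteria}(iv) and (D2),
since $(BL)_{\Psi\sm\{s\}}=B_{\Psi\sm\{s\}}L_{\Psi\sm\{s\}}$.

By (a) and (b), each $L^{(r)}|L^{(r-1)}$ is pure of level $r$. For any chain as in (d),
$M_r\subseteq L^{(r)}$ by (a) and (b). If $L^{(r)}\subseteq M_s$ with $s>r$, then
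$L^{(r)}M_{s-1}|M_{s-1}$ has level $<s$ by (c), so $L^{(r)}\subseteq M_{s-1}$ by purity. Hence
$L^{(r)}=M_r$.
\end{proof}

\section{Isotriviality over product extensions}

\begin{lemma}\label{product}
A product extension $N|C$ of level $r$ is pure of level $r$. For finite $A\subset\Psi$, one has
$CN_A=C(x_S\mid S\subseteq A)$.
\end{lemma}
\begin{proof}
Clearly the level is $\le r$. The fields $\Sigma C(x_S)$, $S\in\binom{J\cup\Psi}{r}$, are linearly
disjoint over $\Sigma C$. The field $N$ lies in the compositum of those with $S\subset\Psi$, and
$N^{[r-1]}$ lies in the compositum of the others. So $N^{(r-1)}\subseteq N\cap\Sigma C=C$.

Write $A=\Omega\cap\Omega'$ with $\Omega,\Omega'\subset\Psi$ infinite. Then $N_A$ lies in both
$C(x_S\mid S\subset\Omega)$ and $C(x_S\mid S\subset\Omega')$, and these fields intersect in
$C(x_S\mid S\subseteq A)$.
\end{proof}

\begin{theorem}\label{isotrivial}
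Let $N|C$ be a product extension of level $r$, and $P|N$ an extension of level $<r$. Let
$R:=P^{(r-1)}$, computed over $C$. Then $R\perp_CN$ and $P=RN$.
\end{theorem}
\begin{proof}
The first assertion follows from Lemmas~\ref{disjoint}(c) and~\ref{product}. The field $\Sigma N$ is
generated by $\Sigma C$ and the $x_S$, $S\subset J\cup\Psi$, so $\Sigma N=N\cdot N^{[r-1]}$. As $P|N$
has level $<r$, we get
\[\Sigma P=\Sigma N\cdot P^{[r-1]}=N\cdot P^{[r-1]}.\]
Thus $P\cdot P^{[r-1]}=RN\cdot P^{[r-1]}$. Since $P\perp_RP^{[r-1]}$, (D2) gives $P=RN$.
\end{proof}

For a regular extension $F|k$, let $F_{\Psi}$ be the fraction field of $\bigotimes_{k,\,u\in\Psi}F$.
It is a product extension of $k$ of level $1$, so the theorem has the following special case.

\begin{corollary}\label{isotrivial-F}
Any $\Sy$-field extension $P|F_{\Psi}$ of finite type is the fraction field of
$P^G\otimes_kF_{\Psi}$. \qed
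\end{corollary}

\section{Finite generation of invariant subfields}\label{finiteness}

\begin{lemma}\label{presentation}
Let $L|K$ be finitely generated of level $\le r$, where $r\ge0$.
\begin{enumerate}
\item[(a)] For $|S|=r$, the extension $L_{JS}|D_S$ is of finite type.
\item[(b)] There are a finitely generated subextension $B|K$ of $L^{[r-1]}|K$ and a product extension
$E=B(x_S\mid S\in\binom{\Psi}{r})$ in $\Sigma L$, with finite $x_S$, such that
\[L\subseteq E,\qquad E\perp_BL^{[r-1]},\qquad E\cdot L^{[r-1]}=\Sigma L.\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $f$ be a finite set whose translates generate $L|K$, with supports in a finite set
$A_1\subset\Psi$. As $L\subseteq L^{[r]}$, we have $f\subset\Sigma K(y)$ for a finite set $y$. Here
each element of $y$ lies in some $L_{J_0T}$ with $|T|\le r$, for one finite set $J_0\subset J$. Fix
$A\subset J$ with $|A|=|J_0|+|A_1|$.

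Any injection $\rho\colon A_1\to J\cup S$ extends to the finitely many other points involved, in
such a way that $\rho(J_0)\subseteq A$. Hence $L_{JS}$ is generated over $K_{JS}$ by translates of
elements of $y$ whose supports have at most $r$ points outside $A$. If such a support does not
contain $S$, the translate lies in $D_S$. Otherwise the support lies in $A\cup S$, and there are only
finitely many such translates.

(b) Choose finite generating sets $x_S$ of $L_{JS}|D_S$ with $g(x_S)=x_{gS}$. By
Lemma~\ref{criteria}(ii), they generate $\Sigma L$ over $L^{[r-1]}$. By \eqref{free}, the ideal of
relations of $x_S$ over $L^{[r-1]}(x_{S'}\mid S'\ne S)$ is generated by finitely many polynomials
over $D_S\subseteq L^{[r-1]}$.

Let $B$ be generated over $K$ by the orbits of their coefficients, and by the orbits of finitely many
elements of $L^{[r-1]}$ needed to express $f$ through the $x_S$. Then $L\subseteq E$, and
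$B(x_S)\perp_BL^{[r-1]}(x_{S'}\mid S'\ne S)$ for every $S$. This gives the remaining assertions.
\end{proof}

\begin{theorem}\label{fin-gen}
If $L|K$ is a finitely generated extension of $\Sy$-fields, then every invariant intermediate field
$M$ is finitely generated over $K$.
\end{theorem}
\begin{proof}
We use induction on a bound $r$ for the level, for all base fields at once. The case $r=-1$ is trivial.

We first show that $L^{(r-1)}|K$ is finitely generated. In the notation of
Lemma~\ref{presentation}, $L^{(r-1)}\subseteq E\cap L^{[r-1]}=B$. The extension
$B\cdot\Sigma K|\Sigma K$ is finitely generated. It has level $<r$, since it is contained in
$L^{[r-1]}$, which is generated over $\Sigma K$ by elements whose supports in $\Psi$ have size $<r$.
By induction, $L^{(r-1)}\Sigma K$ is generated over $\Sigma K$ by finitely many orbits, which we may
take in $L^{(r-1)}$. As $L\perp_K\Sigma K$, these orbits generate $L^{(r-1)}|K$, by (D2).

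Now consider $M$, and let $|S|=r$. By Lemma~\ref{presentation}(a), $D_SM_{JS}|D_S$ is of finite type.
So $M_{JS}\subseteq D_SM'_{JS}$ for some finitely generated subextension $M'|K$ of $M|K$. Take $M'$
as the new base field. Then $M_{JS}\subseteq\Sigma M\cap L^{[r-1]}=M^{[r-1]}$ by
Lemma~\ref{disjoint}(b), and this holds for every $S$ by symmetry. Therefore
$\Sigma M=M^{[r]}=M^{[r-1]}$, so $M\subseteq L^{(r-1)}$.

By the first step, applied to $L|M'$, the extension $L^{(r-1)}|M'$ is finitely generated. It has level
$<r$, so $M|M'$ is finitely generated by induction.
\end{proof}

\section{Pure extensions as fixed fields of gauge groups}

\subsection{Gauge groups}\label{gauge}
In this section all product extensions $N|C$ have finite sets $x_S$. Let $X_S$ be a $C$-variety with
generic point $x_S$. For finite $A\subset\Psi$, put $X_A:=\prod_{S\in\binom{A}{r}}X_S$. The group
functor $\Bir(X_S)$ and its fixed fields are recalled in Appendix~\ref{birational}. A homomorphism of
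algebraic groups is called {\sl onto} if it is faithfully flat. Such homomorphisms are surjective as
maps of fppf sheaves, and we argue with elements in that sense.

A {\sl gauge group} of $N|C$ is a system $\cH=(H_A)$ of algebraic $C$-subgroups
$H_A\subseteq\prod_{S\in\binom{A}{r}}\Bir(X_S)$, one for each finite $A\subset\Psi$, such that
\begin{itemize}
\item for $A\subseteq A'$, the projection maps $H_{A'}$ onto $H_A$;
\item each $g\in G$ carries $H_A$ to $H_{gA}$ (semilinearly over $C$);
\item there is a finite set $A_0$ such that, for $A\supseteq A_0$, an element $h\in H_A$ is trivial
whenever $h_S=1$ for all $S$ meeting $A_0$.
\end{itemize}
We identify $\cH$ with $\varprojlim H_A$, and set $N^{\cH}:=\bigcup_AC(X_A)^{H_A}$.

The next result says that a gauge group is made of symmetries localized at small subsets. For
disjoint finite sets $A$ and $T$, let $H_{A,T}\subseteq H_{AT}$ be the algebraic subgroup defined by
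$h_S=1$ for all $S\not\supseteq T$.

\begin{proposition}\label{local}
For every sufficiently large finite $A$, there are normal subgroups
$\cH=\cH_0\supseteq\cH_1\supseteq\dots\supseteq\cH_r=1$ with
\[\cH_s/\cH_{s+1}\cong\prod_{T\subset\Psi\sm A,\ |T|=s}H_{A,T}.\]
The factor $H_{A,T}$ is the image of the subgroup of $\cH$ that acts trivially on all $X_S$ with
$S\not\supseteq T$.
\end{proposition}
\begin{proof}
We claim that for each $s\le r$ there is an $n_s$ such that $H_{A',T}\to H_{A,T}$ is onto whenever
$|T|=s$, $A\subseteq A'$ and $|A|\ge n_s$. For $s=r$ take $n_r=|A_0|$, since then $H_{A,T}=1$.

Assume the claim for $s+1$. Fix $T$ of size $s$ and a disjoint set $A_1$ of size $n_{s+1}$. For
$A\supseteq A_1$, let $Z_A$ be the kernel of $H_{A,T}\to H_{A_1,T}$. We check that $Z_{A'}\to Z_A$ is
onto. Write $A=A_1\cup\{u_1,\dots,u_m\}$ and $A^j=A_1\cup\{u_1,\dots,u_j\}$. Suppose that $h\in Z_A$
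is trivial on $A^{j-1}\cup T$. Its restriction to $A^j\cup T$ lies in $H_{A^{j-1},T\cup\{u_j\}}$, so it
lifts to $H_{A'\sm\{u_j\},T\cup\{u_j\}}\subseteq Z_{A'}$. Dividing by this lift makes $h$ trivial on
$A^j\cup T$. After $m$ such steps, $h$ is trivial.

The images of the groups $H_{A,T}$ in the noetherian scheme $H_{A_1,T}$ decrease as $A$ grows, so they
are constant once $A$ contains some finite set $A_2$. By symmetry, the claim holds with $n_s=|A_2|$.

Now let $|A|\ge\max_sn_s$, and define $\cH_s$ by the conditions $h_S=1$ for $|S\sm A|<s$. Restriction
to the sets $A\cup T$ maps $\cH_s$ to $\prod_{|T|=s}H_{A,T}$, with kernel $\cH_{s+1}$. By the claim, an
element of $H_{A,T}$ lifts to $H_{A'\sm T,T}$ for every finite $A'\supseteq A\cup T$. Such a lift is
trivial on $A\cup T'$ for all other $T'$ of size $s$. So the map is onto. Finally, $\cH_r=1$ by the
definition of a gauge group.
\end{proof}

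\subsection{Hulls of a pure extension}
Let $L|K$ be finitely generated and pure of level $r\ge0$. A {\sl hull} of $L|K$ is a pair $(B,E)$ of
$\Sy$-fields with $K\subseteq B\subseteq E$ and $L\subseteq E$, such that $B\perp_KL$, the extension
$E|B$ is a product extension of level $r$, and $E|BL$ has level $<r$.

\begin{lemma}\label{hull}
The pair $(B,E)$ of Lemma~\ref{presentation} is a hull, and $E|L$ is regular.
\end{lemma}
\begin{proof}
By purity and Lemma~\ref{disjoint}(a), $L^{[r-1]}\perp_KL$, and so $B\perp_KL$. Regularity follows from
Lemma~\ref{regular}.

Let $|S|=r$. Apply Lemma~\ref{criteria}(ii) with $\Psi\sm S$ in the role of $J$. It shows that
$\Sigma L$ is generated by $\Sigma K$ and the fields $L_{(\Psi\sm S)T}$, where $T\subset J\cup S$ and
$|T|\le r$. Such a $T$ either equals $S$ or misses a point of $S$. Hence
$\Sigma L=L\cdot\Sigma K\cdot\prod_{s\in S}(\Sigma L)_{\Psi\sm\{s\}}$. By Lemma~\ref{criteria}(iv),
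$\Sigma L$ has level $<r$ over $L\cdot L^{[r-1]}$.

Now $E\perp_{BL}L\cdot L^{[r-1]}$, and the compositum of these two fields is $\Sigma L$. So $E|BL$ has
level $<r$ by Proposition~\ref{filtration}(c).
\end{proof}

\begin{lemma}\label{compare}
Let $(B_i,E_i)$, $1\le i\le m$, be hulls with generators $x^i_S$. Suppose that the $E_i$ lie in one
$\Sy$-field and are linearly disjoint over $L$. Put $C:=B_1\cdots B_m$, $N_i:=CE_i$ and
$P:=N_1\cdots N_m$. Let $R:=P^{(r-1)}$, computed over $C$.
\begin{enumerate}
\item[(a)] One has $C\perp_{B_i}E_i$. Each $(C,N_i)$ is a hull, and the $N_i$ are linearly disjoint
over $CL$.
\item[(b)] One has $R\perp_CN_i$, and the field $R(x^i_S)$ does not depend on $i$. So there are
birational maps $\phi^{ij}_S\colon X^i_S\dashrightarrow X^j_S$ over $R$ taking $x^i_S$ to $x^j_S$.
\item[(c)] The least field of definition $Q^{ij}(S)\supseteq C$ of $\phi^{ij}_S$
(Lemma~\ref{definition}) is contained in $U:=C(x^i_{S'},x^j_{S'}\mid S'\neq S)$.
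\end{enumerate}
\end{lemma}
\begin{proof}
The algebra $\bigotimes_LE_i$ embeds into $P$, and it contains
$\bigotimes_L(B_i\otimes_KL)=(\bigotimes_KB_i)\otimes_KL$. This gives all the linear disjointness
statements in (a). By Proposition~\ref{filtration}(c), each $N_i|CL$ has level $<r$, which completes (a).

It follows that $P|N_i$ has level $<r$. By Theorem~\ref{isotrivial}, $R\perp_CN_i$ and $P=RN_i$. So
$P|R$ is a product extension with generators $x^i_S$. By Lemma~\ref{product}, $R(x^i_S)=RP_S$ for
every $i$. This proves (b).

The extension $N_iN_j|N_i$ has level $<r$, so
$N_iN_j=N_i\prod_{s\in S}(N_iN_j)_{\Psi\sm\{s\}}=U(x^i_S)$. In particular, $x^j_S\subset U(x^i_S)$.
The field $V:=R(x^i_{S'}\mid S'\ne S)$ contains both $R$ and $U$, and $V\perp_CC(x^i_S)$. Viewed as a
map over $V$, the map $\phi^{ij}_S$ is therefore defined over $U$. This proves (c).
\end{proof}

\subsection{The structure theorem}

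\begin{theorem}\label{pure}
Let $L|K$ be finitely generated and pure of level $r\ge0$. There are a hull $(C,N)$, with $C|K$
finitely generated and with $C|K$ and $N|L$ regular, and a gauge group $\cH$ of $N|C$, such that:
\begin{enumerate}
\item[(i)] $CL=N^{\cH}$.
\item[(ii)] $\cH$ is the full stabilizer of $L$. Precisely, each finite $A$ lies in a finite $A'$ such
that any point of $\prod_{S\in\binom{A'}{r}}\Bir(X_S)$ fixing $CL\cap C(X_{A'})$ projects into $H_A$.
This remains true over any extension of $C$.
\item[(iii)] Any other hull $(C',N')$ becomes isomorphic to $(C,N)$ over an $\Sy$-field $R$ containing
$C$ and $C'$. The isomorphism is equivariant, identical on $L$, and induced by birational maps
$X_S\dashrightarrow X'_S$.
\item[(iv)] If $r\ge1$ and $K$ has level $<r$ over a subfield fixed by $G$, then so has $C$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $(B,E)$ be the hull of Lemma~\ref{hull}. Apply Lemma~\ref{compare} to the three copies of it in
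the fraction field of $E\otimes_LE\otimes_LE$, and put $N:=N_1$. The extension $C|K$ is finitely
generated. The extension $N|L$ is regular, and hence so is $C|K$, because $C\perp_KL$.

Part (iii) is Lemma~\ref{compare}, applied in the fraction field of $N\otimes_LN'$. Under the
hypothesis of (iv), $L^{[r-1]}$ is generated by the fields $L_{JT}$ with $|T|<r$. So $B$ and $C$ have
level $<r$.

{\it The group.} For finite $A$, let $Q^{ij}(A)$ be the compositum of $C$ and the $Q^{ij}(S)$,
$S\in\binom{A}{r}$. It equals $Q^{ji}(A)$. By Lemma~\ref{compare}(c), it lies in $R\cap N_iN_j$. For
distinct $i,j,l$, we have
\[Q^{ij}(A)\perp_CN_j\qquad\text{and}\qquad N_iN_j\perp_{N_j}N_jN_l.\]
By (D1), $Q^{ij}(A)\perp_CN_jN_l$, and in particular $Q^{ij}(A)\perp_CQ^{jl}(A)$. Moreover,
$\phi^{13}_S=\phi^{23}_S\phi^{12}_S$.

So Proposition~\ref{chunk} applies. It gives an algebraic group $H_A$ and an $H_A$-torsor containing a
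model $Z_A$ of $Q^{12}(A)$ as a dense open subscheme. The group $H_A$ is the image of
$(z,z')\mapsto z^{-1}z'$ on $Z_A\times Z_A$, however small $Z_A$ is taken. This description shows that
$G$ permutes the $H_A$. It also shows that $H_{A'}\to H_A$ is onto, since $Z_{A'}\to Z_A$ is faithfully
flat for suitable models.

{\it The gauge condition.} Fix $S$, and let $Q'$ be the compositum of $C$ and the $Q^{12}(S')$ with
$S'\ne S$. By Lemma~\ref{compare}(c), $Q^{12}(S)\subseteq R\cap Q'N_1=Q'$. Only finitely many $S'$ are
needed here. They lie in $S\cup A_0$ for a finite set $A_0$ disjoint from $S$, and each of them meets
$A_0$. By symmetry, the same $A_0$ serves for all $S$ disjoint from it.

Thus, for $A\supseteq A_0$, the field $Q^{12}(A)$ is already the least field of definition of the maps
$\phi^{12}_S$ with $S\subseteq A$ meeting $A_0$. By Lemma~\ref{definition}, after shrinking $Z_A$ its
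points are determined by these components. Any $h\in H_A$ is locally of the form $z^{-1}z'$. If
$h_S=1$ for all $S$ meeting $A_0$, then $z=z'$ and $h=1$. So $\cH=(H_A)$ is a gauge group.

{\it Proof of} (i). By Proposition~\ref{chunk}, $C(X^1_A)^{H_A}=C(X^1_A)\cap C(X^2_A)$ inside $P$.
Taking the union over $A$, we get $N^{\cH}=N_1\cap N_2=CL$.

{\it Proof of} (ii). Given $A$, choose $A_1\supseteq A$ so large that, for each $S\in\binom{A}{r}$, the
inclusion in Lemma~\ref{compare}(c) involves only sets $S'\subseteq A_1$. Let
$\Gamma\subseteq X^1_{A_1}\times X^2_{A_1}$ be the subvariety with generic point $(x^1,x^2)$. Let
$\Gamma^S$ be the closure of its projection forgetting the two coordinates with index $S$. Then
$\Gamma$ is birational to $\Gamma^S\times X^1_S$. There is a rational map
$\Phi\colon\Gamma\dashrightarrow Z_A$ whose component $\Phi_S$ factors through $\Gamma^S$ and satisfies
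\begin{equation}\label{Phi}
\Phi_S(x,y)(x_S)=y_S\qquad\text{on a dense open subset of }\Gamma.
\end{equation}

As $N_1\perp_{CL}N_2$, the kernel of $N_1\otimes_CN_2\to P$ is generated by the elements
$m\otimes1-1\otimes m$, $m\in CL$. Choose $A'\supseteq A_1$ so that the equations of $\Gamma$ are
combinations of finitely many such elements in $C(X^1_{A'})\otimes_CC(X^2_{A'})$.

Let $h$ be a point as in (ii), with values in a scheme $Y$. It fixes these elements $m$. Consider the
analogue $\Gamma'$ of $\Gamma$ for $A'$. On a $Y$-dense open subset of $\Gamma'\times Y$ we have
$m(hx)=m(x)=m(y)$, so the projection of $(hx,y)$ lies in $\Gamma$. The same holds for $h^{-1}$. Since
$\Gamma'\to\Gamma$ is generically flat, $(x,y)\mapsto(hx,y)$ is a $Y$-birational automorphism of
$\Gamma$, and likewise of each $\Gamma^S$.

Evaluating \eqref{Phi} at $(hx,y)$ and at $(x,y)$, we get
\[\Phi_S(hx,y)(h_Sx_S)=\Phi_S(x,y)(x_S).\]
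Neither of the two values of $\Phi_S$ depends on $x_S$. Hence $\Phi_S(hx,y)h_S=\Phi_S(x,y)$ as
birational maps. So, over a $Y$-dense open subset of $\Gamma\times Y$, the projection of $h$ equals
$\Phi(hx,y)^{-1}\Phi(x,y)$, which lies in $H_A$. This open subset is an fppf cover of $Y$, so the
projection of $h$ lies in $H_A(Y)$. The argument is unchanged if $Y$ is defined over an extension of $C$.
\end{proof}

\begin{theorem}\label{structure}
A finitely generated extension of $\Sy$-fields is a gauge extension of level $r$ if and only if it is
pure of level $r$.

Every finitely generated extension $L|K$ has a unique filtration
$K=L^{(-1)}\subseteq L^{(0)}\subseteq\cdots$, with $L^{(d)}=L$ for $d\gg0$, in which each
$L^{(r)}|L^{(r-1)}$ is a gauge extension of level $r$.
\end{theorem}
\begin{proof}
A finitely generated pure extension is a gauge extension by Theorem~\ref{pure}. Conversely, suppose that
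$C\perp_KL$ and that $CL$ lies in a product extension of $C$ of level $r$. By Lemma~\ref{product} and
Proposition~\ref{filtration}, $L|K$ has level $\le r$. Also $CL^{(r-1)}=C$, so $L^{(r-1)}=K$. Thus $L|K$
is pure of level $r$.

A finitely generated extension has finite level, and the steps of its level filtration are finitely
generated by Theorem~\ref{fin-gen}. It remains to apply Proposition~\ref{filtration}(d).
\end{proof}

\begin{remark}\label{twist}
A hull with $C=K$ need not exist. Let $X$ be a complex curve of genus $\ge2$ that is isomorphic to its
conjugate but has no real model \cite{Shimura}. The finite group $\Delta$ of $\mathbb R$-automorphisms
of $\mathbb C(X)$ acts diagonally on $\mathbb C(X^{\Psi})$. Its fixed field $L$ is pure of level $1$ over
$\mathbb R$, and $(\mathbb C,\mathbb C(X^{\Psi}))$ is a hull. By Theorem~\ref{pure}(iii), a hull over
$\mathbb R$ would provide a real model of $X$.
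\end{remark}

\section{Fields of subquadratic growth}

In level one, the gauge group is an algebraic group acting diagonally. Over an algebraically closed
field of constants, no extension of scalars is needed.

\begin{theorem}\label{level-one}
Let $L$ be an $\Sy$-field, finitely generated over $k:=L^G$, and let $u\in\Psi$. Then $L|k$ has level
$\le1$ if and only if $L$ is of finite type over $L_{\Psi\sm\{u\}}$.

In this case there are a regular extension $C|k$ of finite type with trivial $G$-action, a geometrically
integral $C$-variety $X$, and an algebraic $C$-group $H\subseteq\Bir(X)$, such that the fraction field of
$C\otimes_kL$ is isomorphic to $C(X^{\Psi})^H$. If $k$ is algebraically closed, one can take $C=k$.
\end{theorem}
\begin{proof}
If the level is $\le1$, then $L$ is of finite type over $L_{\Psi\sm\{u\}}$ by
Lemma~\ref{presentation}(a). Conversely, choose $v\neq u$ outside the supports of finitely many
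generators of $L|L_{\Psi\sm\{u\}}$. Then $L=L_{\Psi\sm\{u\}}L_{\Psi\sm\{v\}}$, which is
Lemma~\ref{criteria}(iv).

Since $L^{(0)}=k$, the extension $L|k$ is then pure of level $1$. In the proof of Theorem~\ref{pure},
the fields $C$ and $R$ have level $\le0$ over $k$, so $G$ acts trivially on them. Hence all the factors
are copies of one variety $X$, and all the maps $\phi^{12}_{\{u\}}$ coincide. Thus $\cH$ is one
algebraic group $H$ acting diagonally. As $N^G=C$, the variety $X$ is geometrically integral by
Lemma~\ref{regular}.

Now let $k$ be algebraically closed. Let $f$ be a finite tuple whose translates generate $L$, viewed as
functions on a power of $X$. Apply Lemma~\ref{compare} to the two copies of $N$ in the fraction field of
$N\otimes_LN$. It shows that the two pullbacks of $(X,f)$ become birational over a field containing
$C\otimes_kC$, which we may take of finite type over $k$. By Theorem~\ref{pure}(ii), this birational map
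also identifies the two pullbacks of $H$.

Spread the triple $(X,H,f)$ out over a $k$-variety $\mathcal U$ with function field $C$. Spread the
identification out over a variety dominating $\mathcal U\times\mathcal U$. For a general point
$a\in\mathcal U(k)$, the fibre of this variety over $a$ dominates the second factor. Therefore the fibre
$(X_a,H_a,f_a)$ becomes birationally equivalent to $(X,H,f)$ over some field $C'\supseteq C$.

This equivalence identifies $L$ with the subfield $L'$ of $k(X_a^{\Psi})$ generated by the translates of
$f_a$. By Lemma~\ref{base-change}, the fixed field of $H_a$ in $C'(X_a^{\Psi})$ is $C'L'$. Hence
$k(X_a^{\Psi})^{H_a}=k(X_a^{\Psi})\cap C'L'=L'$.
\end{proof}

\begin{lemma}\label{growth}
Let $L|K$ be an extension of $\Sy$-fields, and let $|S|=r$. If $L_{JS}|D_S$ is algebraic, then $L$ is
algebraic over $L^{(r-1)}$. Otherwise there is a $c$ such that $\trd(L_A|K_A)\ge\binom{|A|-c}{r}$ for
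all large finite $A$.
\end{lemma}
\begin{proof}
In the first case, the induction in the proof of Lemma~\ref{criteria} shows that $\Sigma L$ is algebraic
over $L^{[r-1]}$. By Lemma~\ref{disjoint}(a), $L$ is algebraic over $L^{(r-1)}$. In the second case, take
an element of some $L_{J_0S}$, with $J_0\subset J$ finite, that is transcendental over $D_S$. By
\eqref{free}, its $G$-translates, one for each $r$-element subset, are algebraically independent over
$\Sigma K$. So $c=|J_0|$ works.
\end{proof}

In particular, let $L$ be finitely generated over $k=L^G$, with $\trd(L_A|k)=o(|A|^2)$. Then $L$ is
algebraic over $L^{(1)}$. By Theorem~\ref{fin-gen}, the field $L^{(1)}$ is finitely generated, so it is
described by Theorem~\ref{level-one}.

\begin{corollary}\label{matrices}
Let $\mathfrak p$ be a non-zero invariant prime ideal of $k[x_{uv}\mid\{u,v\}\in\binom{\Psi}{2}]$, and
let $L$ be its residue field. Then $L$ is algebraic over $L^{(1)}$. After an extension $C|L^G$ of the
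constants, $L^{(1)}$ becomes $C(X^{\Psi})^H$ for a variety $X$ and an algebraic group $H$. The
coefficients of the minimal polynomial of $x_{uv}$ over $L^{(1)}$ are $H$-invariant functions of the
coordinates $p_u,p_v$ on $X^{\Psi}$.
\end{corollary}
\begin{proof}
Since $\mathfrak p\ne0$, some $x_{uv}$ is algebraic in $L$ over the other entries. Each of those lies in
$L_{\Psi\sm\{u\}}$ or in $L_{\Psi\sm\{v\}}$. So $L$ is algebraic over
$L_{\Psi\sm\{u\}}L_{\Psi\sm\{v\}}$, and the first case of Lemma~\ref{growth} holds with $r=2$. Apply
Theorem~\ref{level-one} to $L^{(1)}$. The coefficients in question have support in $\{u,v\}$, so they
lie in $C(X^{\{u,v\}})$ by Lemma~\ref{product}.
\end{proof}

\appendix
\section{Algebraic groups of birational transformations}\label{birational}

Let $C$ be a field. We shrink varieties over $C$ so that they are Cohen--Macaulay. After an extension
of $C$, they remain Cohen--Macaulay and equidimensional. Test schemes $Y$ are of finite type over the
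ground field.

An open subset of $X\times Y$ is {\sl $Y$-dense} if it is dense in every fibre over $Y$. It then contains
all associated points. Let $\Bir(X,X')(Y)$ be the set of $Y$-isomorphisms between $Y$-dense open subsets
of $X\times Y$ and $X'\times Y$, two being identified if they agree on a $Y$-dense open subset (compare
\cite[\S1]{Demazure}). Define $Y$-rational functions in the same way.

Two equivalent maps agree wherever both are defined. So these functors are fppf sheaves: for a cover
$Y'\to Y$, a map on an open subset of $X\times Y'$ with equivalent pullbacks to $Y'\times_YY'$ descends
to the image of that subset. The functors depend only on the function fields. A function $f\in C(X)$ is
{\sl fixed} by a subgroup $H$ of $\Bir(X):=\Bir(X,X)$ if $f\circ h=f$ for all $Y$ and all $h\in H(Y)$.

For finite families $X=(X_S)$ and $X'=(X'_S)$, we write $\mathcal B(X,X'):=\prod_S\Bir(X_S,X'_S)$. We
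assume that $\prod_SX_S$ and $\prod_SX'_S$ are integral, and denote their function fields by $C(X)$ and
$C(X')$.

\begin{lemma}\label{normal-form}
Let $F\perp_CV$ and $y\in FV$. There is a relation
\[y\Bigl(w_0+\sum_{j\ge1}\beta_jw_j\Bigr)=\sum_i\alpha_iv_i,\qquad
v_i,w_j\in F,\quad\alpha_i,\beta_j\in V,\]
in which the sum in parentheses is non-zero and the elements $v_i$ and $yw_j$ $(j\ge1)$ are linearly
independent over $V$. The field $C(\alpha_i,\beta_j)$ is the least field $Q$ between $C$ and $V$ with
$y\in QF$.
\end{lemma}
\begin{proof}
Take such a relation with $w_0,w_1,\dots$ linearly independent over $C$, and with as few terms as
possible. A linear dependence among the $v_i$ and the $yw_j$, $j\ge1$, would allow us to remove a term.
Thus the $v_i$ and $w_j$ determine the coefficients. If $y\in QF$, then $V\perp_QQF$ shows that these
coefficients lie in $Q$.
\end{proof}

\begin{lemma}\label{base-change}
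Let $H\subseteq\Bir(X)$ be an algebraic group, and let $C'\perp_CC(X)$. Then
$C'(X)^H=C'\cdot C(X)^H$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{normal-form} to a fixed element $y$, with $F=C'$ and $V=C(X)$. Apply the universal
element $h\in H(H)$ to the relation, and subtract. The $v_i$ and $yw_j$ stay linearly independent over the
total ring of fractions of $X\times H$, by flatness. So $h$ fixes all $\alpha_i$ and $\beta_j$.
\end{proof}

\begin{lemma}\label{definition}
Let $V$ be linearly disjoint from $C(X)$ and from $C(X')$ over $C$, and let $\phi$ be a $V$-point of
$\mathcal B(X,X')$. Then $\phi$ has a least field of definition $Q\supseteq C$. It is of finite type over
$C$, and it is the same for $\phi^{-1}$. For any sufficiently small model $Z$ of $Q$, the point $\phi$
extends to a monomorphism $Z\to\mathcal B(X,X')$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{normal-form} to the pullbacks $y$ of finitely many generators of the fields $C(X'_S)$,
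and let $Q$ be generated by all the coefficients. By (D2), a birational map and its inverse have the same
fields of definition.

Take $Z$ affine and so small that $\phi$ extends over $Z$, the coefficients embed $Z$ into an affine
space, and each relation holds on an affine $Z$-dense open subset $O\subseteq X_S\times Z$. The functions
$v_i$, $yw_j$ are linearly independent on some finite subscheme of the generic fibre of $O\to Z$.
Spreading this subscheme out and shrinking $Z$, we may assume that they are a basis of a direct summand
of the $\mathcal O(Z)$-module $\mathcal O(O)$. They then stay independent after any base change.

If $z,z'\in Z(Y)$ define the same birational maps, subtract the corresponding relations. We find that all
the coefficients take the same values at $z$ and at $z'$. So $z=z'$.
\end{proof}

The next result is a form of the theorem of Weil and Artin \cite{Weil,Artin}. We use the standard facts
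that algebraic groups are Cohen--Macaulay and quasi-projective, and that the connected components of a
group scheme locally of finite type over a field are of finite type.

\begin{proposition}\label{chunk}
Let $X^1,X^2,X^3$ be finite families, and let $V$ be linearly disjoint over $C$ from each $C(X^i)$. Let
$\phi^{ij}$, $i<j$, be $V$-points of $\mathcal B_{ij}:=\mathcal B(X^i,X^j)$ with
$\phi^{13}=\phi^{23}\phi^{12}$. Suppose that their least fields of definition $Q^{ij}$ are pairwise
linearly disjoint over $C$.

Then there are an algebraic group $H\subseteq\mathcal B_{11}$ and a right $H$-torsor
$\cT\subseteq\mathcal B_{12}$ that contains a model $Z$ of $Q^{12}$ as a dense open subscheme. For any such
$Z$, the group $H$ is the sheaf image of $(z,z')\mapsto z^{-1}z'$ on $Z\times Z$. A function
$f\in C(X^1)$ is fixed by $H$ if and only if $f=f'\circ\phi^{12}$ for some $f'\in C(X^2)$.
\end{proposition}
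\begin{proof}
Let $Z_{ij}\subseteq\mathcal B_{ij}$ be models as in Lemma~\ref{definition}. Each $Q^{ij}$ lies in the
compositum of the other two. So there is a variety $W$ with morphisms $z_{ij}\colon W\to Z_{ij}$ such that
$z_{13}=z_{23}z_{12}$, and any two of these morphisms embed $W$ as a dense open subscheme of the
corresponding product. In particular, all $Z_{ij}$ have the same dimension $e$. Shrink $Z:=Z_{12}$, and $W$
with it, so that $W$ is $Z$-dense in $Z\times Z_{23}$ and in $Z\times Z_{13}$.

For $i=1,2$, let $\cT_i(Y)$ consist of those $g\in\mathcal B_{1i}(Y)$ for which there is a
$\beta\in\Bir(Z_{i3},Z_{13})(Y)$ with $\beta(z)=zg$ on a $Y$-dense open subset of $Z_{i3}\times Y$. Such a
$\beta$ is unique, so $\cT_i$ is a subsheaf. Clearly $H:=\cT_1$ is a group, and $\cT:=\cT_2$ contains $Z$
and is an $H$-torsor.

{\it $Z$ is open in $\cT$.} Let $g\in\cT(Y)$, and let $O\subseteq Z_{23}\times Y$ be a $Y$-dense open subset
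on which $\beta(z)=zg$. Let $O_0\subseteq O$ be the open subset where $(z,\beta(z))$ lies in
$W\subseteq Z_{23}\times Z_{13}$. Its image $Y_0\subseteq Y$ is open. Over $O_0$ we have
$g=z_{23}^{-1}z_{13}\in Z$, so $g|_{Y_0}\in Z(Y_0)$ by descent.

Conversely, suppose that the value of $g$ at a closed point $t$ lies in $Z$. The fibre of $W$ over this
value is dense in $Z_{23}\times t$, so it meets the fibre of $O$. Hence $t\in Y_0$. The formation of $Y_0$
commutes with base change, so $Y_0$ represents $Y\times_{\cT}Z$.

{\it Representability.} Work over an algebraic closure $\overline C$. The translates $Zh$,
$h\in H(\overline C)$, are open subsheaves containing all $\overline C$-points of $\cT$. So
$\cT_{\overline C}\cong H_{\overline C}$ is a scheme locally of finite type, of pure dimension $e$.

Let $Y$ be a non-empty affine open subset of $\cT_{\overline C}$, and take $O$ as above. The map
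$O\to Z_{23}\times Z_{13}$, $(z,g)\mapsto(z,zg)$, is injective on closed points, and $\dim O=2e$. So its
image meets $W$, which means that $Y$ meets $Z$. Thus $Z$ is dense in $\cT_{\overline C}$. It follows that
$H_{\overline C}$ has finitely many components and is of finite type.

Finitely many translates of $Z$ therefore cover $\cT$, and they are defined over a finite extension of
$C$. Over that extension, $H$ and $\cT$ are quasi-projective schemes, so they descend to $C$. The map
$\cT\times\cT\to H$, $(g,g')\mapsto g^{-1}g'$, is flat, and $Z\times Z$ meets all its fibres. This gives
the description of $H$.

{\it Fixed functions.} If $f$ is fixed by $H$, then $f\circ g^{-1}$ does not depend on $g\in\cT$. So it
descends to a function $f'\in C(X^2)$. Conversely, suppose that $f=f'\circ\phi^{12}$. Then $f=f'\circ g$
on a dense open subset of the Cohen--Macaulay scheme $\prod_SX^1_S\times\cT$, and hence for all points $g$
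of $\cT$. Therefore $f\circ h=f'\circ gh=f$ for all $h\in H$.
\end{proof}

\end{document}
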